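\documentclass[10pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\UU}{\mathbb U}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\cid}{\xrightarrow{d}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}
\title{$U$-quantile processes under sharp dependence and smoothness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
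We prove the functional central limit theorem for $U$-quantiles of any order when the data are near epoch dependent on an absolutely regular sequence, the mixing coefficients and approximation constants are merely summable, and the $U$-distribution function is merely differentiable at the quantile. Summability cannot be replaced by any slower rate, and differentiability is necessary.
For monotone and for convex kernels, which include those of the Hodges--Lehmann and $Q_n$ estimators, strong mixing can replace absolute regularity. For these kernels, a condition on the bivariate distributions alone reduces the $U$-quantile process to a partial sum process.
For general kernels satisfying a variation condition, summable strong mixing coefficients suffice if the data have a first moment, whereas no strong mixing rate suffices for arbitrary tails.
The studentized process, and hence the CUSUM-type test, is treated under the same mixing and smoothness conditions.
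\end{abstract}

\noindent keywords: Absolute regularity, Bahadur representation, CUSUM test, Hodges--Lehmann estimator, Near epoch dependence, Strong mixing, Weak invariance principle.

\section{Introduction}

Let $X_1,\ldots,X_n$ be part of a stationary sequence, and let $g$ be a symmetric function of $m\ge2$ real variables. The sample quantiles of the $\binom nm$ numbers $g(X_{i_1},\ldots,X_{i_m})$ are known as $U$-quantiles. The median for $g(x,y)=(x+y)/2$ is the Hodges--Lehmann estimator \cite{HL}. The lower quartile for $g(x,y)=|x-y|$ is essentially the scale estimator $Q_n$ \cite{RC}.

Write $t_k$ for such a quantile of the first $k$ observations and $t_0$ for its population value. A robust CUSUM test for a structural change is based on $\max_{k\le n}kn^{-1/2}|t_k-t_n|$. Its null distribution is governed by the $U$-quantile process
\[
 \UU_n(s)=\frac{[ns]}{\sqrt n}\big(t_{[ns]}-t_0\big),\qquad 0\le s\le1 .
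\]
Vogel and Wendler \cite{VW} showed for $m=2$ that $\UU_n$ converges to a Brownian motion. Their data are near epoch dependent in probability, at rate $l^{-6}$, on an absolutely regular sequence with $\sum k\beta_k<\infty$. Their kernel satisfies a variation condition, and the $U$-distribution function has to be linear near $t_0$ up to an error $o(|t-t_0|^{3/2})$. The same dependence conditions underlie the later work \cite{GVW}. The central limit theorem for an ordinary sample quantile needs much less, namely $\sum\alpha_k<\infty$ and a positive derivative at the quantile. This paper asks whether $U$-quantiles need more, and gives the following answers.
\begin{enumerate}[(1)]
\item Under absolute regularity they do not. Summable coefficients and a positive derivative suffice for every order $m$ (Theorem~\ref{th:1}). If the data themselves are absolutely regular, the kernel only has to be measurable.
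\item Under strong mixing the answer depends on the kernel. For monotone or convex $g$ nothing more is needed, and there is even a reduction to the linear part under a condition on pairs of observations (Theorem~\ref{th:2}). For general $g$, a variation condition and a first moment suffice. The variation condition alone does not, whatever the mixing rate (Proposition~\ref{pr:alpha}).
\item The summability and smoothness conditions cannot be weakened (Propositions~\ref{pr:nec} and~\ref{pr:rate}).
\end{enumerate}

Section~\ref{sec:limit} contains the limit theorems, including the consistency of a long-run variance estimator. Section~\ref{sec:hl} specializes them to the Hodges--Lehmann and $Q_n$ estimators and to processes that need not be mixing. Section~\ref{sec:sharp} deals with sharpness. All proofs are in the Appendix.

\section{Limit theorems for $U$-quantiles under summable dependence}\label{sec:limit}

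Throughout, $(X_i)_{i\in\Z}$ is a strictly stationary real-valued sequence with marginal distribution $F$. The variables $Y_1,Y_2,\ldots$ are independent with distribution $F$, and $Y=(Y_1,\ldots,Y_m)$.

\begin{definition}
A kernel function of order $m$ is a Borel function $h:\R^m\times\R\to[0,1]$ that is symmetric in $x\in\R^m$ and non-decreasing in $t\in\R$. We set
\[
 U_n(t)=\binom nm^{-1}\sum_{1\le i_1<\cdots<i_m\le n}h(X_{i_1},\ldots,X_{i_m},t),\qquad U(t)=Eh(Y,t).
\]
For fixed $p\in(0,1)$, let $t_0=\inf\{t:U(t)\ge p\}$, which is assumed finite, and $t_n=\inf\{t:U_n(t)\ge p\}$ for $n\geq1$. We put $t_n=0$ if $n<m$ or if this infimum is not finite.
\end{definition}

The main case is $h(x,t)=\ind{g(x)\le t}$, and other bounds on $h$ reduce to $[0,1]$ by scaling. The linear part of the Hoeffding decomposition is
\[
 S_n(t)=\sum_{i=1}^nh_1(X_i,t),\qquad h_1(x,t)=Eh(x,Y_2,\ldots,Y_m,t)-U(t).
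\]

Bahadur representations for $U$-quantiles of dependent data were obtained by Wendler \cite{W11}. For strongly mixing data, he assumes $\alpha_k=O(k^{-13/4})$, a first moment, a variation condition and the $o(|t-t_0|^{3/2})$ expansion. Kernels of higher order are studied in \cite{FFW,Fi}. More is known about $U$-statistics with a fixed kernel. Their central limit theorem is treated in \cite{Ar} under absolute regularity and in \cite{DW} under strong mixing. Giraudo proved functional versions, also for unbounded kernels, under $k^2\beta_k\to0$ for $m=2$ \cite{G24} and under $\sum k\beta_k<\infty$ for all $m$ \cite{G26}. The latter paper raises the question of a version for strong mixing. Tsyawo \cite{Ts} treats $U$-statistics of functionals of independent innovations.

Our smoothness condition is the one Ghosh \cite{Gh} used for ordinary quantiles.

\begin{assumption}\label{as:smooth}
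$U$ is differentiable at $t_0$, and $u=U'(t_0)>0$.
\end{assumption}

We describe the regularity of $h$ in $x$ in two alternative ways. Fix a neighborhood $\T$ of $t_0$. The first is the modulus that appears in variation conditions \cite{DK},
\[
 \omega(\epsilon)=\sup_{t\in\T}E\sup\big\{|h(x,t)-h(Y,t)|:\ \|x-Y\|_\infty\le\epsilon\big\}.
\]
The inner supremum is universally measurable, and $\omega(0)=0$. The second does not involve $F$.

\begin{definition}
A Borel function $\phi:\R^m\to[0,1]$ is separately monotone if, for each $i$, it is either everywhere non-decreasing or everywhere non-increasing in its $i$th argument. A function $f$ is dominated by $\phi_1,\ldots,\phi_q$ if
\[
 |f(x)-f(x')|\le\sum_{l=1}^q|\phi_l(x)-\phi_l(x')|\qquad\text{for all }x,x'.
\]
The kernel $h$ is of monotone type if there is a $q$ such that every $h(\cdot,t)$, $t\in\T$, is dominated by $q$ separately monotone functions.
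\end{definition}

The kernel $\ind{g\le t}$ is of monotone type if $g$ is non-decreasing in each argument. It is so if $g$ is piecewise affine with finitely many polyhedral pieces, since $\{g\le t\}$ is then a Boolean combination of a bounded number of half-spaces. It is also so if $g$ is convex. Indeed, $\{g\le t\}$ is then an intersection of closed half-spaces. Grouping these by the signs of their normal vectors writes it as an intersection of $2^m$ sets with separately monotone indicators.

For the serial dependence we use near epoch dependence in probability \cite{DVWW}. Let $((X_i,Z_i))_{i\in\Z}$ be stationary, and let $X_{i,l}=f_l(Z_{i-l},\ldots,Z_{i+l})$ for measurable functions $f_l$. With $\mathcal A=\sigma(Z_i:i\le0)$ and $\mathcal B_l=\sigma(Z_i:i\ge l)$, the mixing coefficients are
\[
 \alpha_l=\sup_{A\in\mathcal A,\,B\in\mathcal B_l}|P(A\cap B)-P(A)P(B)|,\qquad
 \beta_l=E\sup_{B\in\mathcal B_l}|P(B\mid\mathcal A)-P(B)| .
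\]

\begin{assumption}\label{as:dep}
One of the following holds.
\begin{enumerate}[(A)]
\item $\sum_l(\beta_l+a_l)<\infty$, where $a_l=P(|X_0-X_{0,l}|>\epsilon_l)+\omega(2\epsilon_l)$ for some numbers $\epsilon_l\ge0$.
\item $h$ is of monotone type and $\sum_l(\alpha_l+a_l)<\infty$, where\\ $a_l=\sup_xE|\ind{X_0\le x}-\ind{X_{0,l}\le x}|$.
\item $X_i=Z_i$, $\sum_l\alpha_l<\infty$, $\omega(\epsilon)=O(\epsilon)$ and $E|X_0|<\infty$.
\end{enumerate}
\end{assumption}

If $X_i=Z_i$, we may take $a_l=0$ in (A) and (B). Then (A) is just $\sum\beta_l<\infty$, and (B) places no restriction on $F$. We can now state the first main result.

\begin{theorem}\label{th:1}
Under Assumptions \ref{as:smooth} and \ref{as:dep},
\begin{equation}\label{eq:bahadur}
 \max_{1\le k\le n}\Big|k(t_k-t_0)+\frac muS_k(t_0)\Big|=o_P(\sqrt n),
\end{equation}
and $\UU_n\cid\sigma_pW$ in $D[0,1]$. Here $W$ is a standard Brownian motion and
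\[
 \sigma_p^2=\frac{m^2\tau^2}{u^2},\qquad \tau^2=\sum_{r\in\Z}\cov\big(h_1(X_0,t_0),h_1(X_r,t_0)\big).
\]
\end{theorem}

\begin{remark}
Assumptions 1 and 2 of \cite{VW} give $P(|X_0-X_{0,l}|>l^{-6})=O(l^{-6})$ and $\omega(\epsilon)=O(\sqrt\epsilon)$. So (A) holds with $\epsilon_l=l^{-6}$, and Theorem~\ref{th:1} contains their Theorem 2.3. For indicator kernels their Assumption 2 says that $\omega(\epsilon)=O(\epsilon)$, and the exponent $6$ can then be replaced by any number above $1$. Case (C) lowers the exponent $13/4$ in the central limit theorem of \cite{W11} to summability and gives the functional version.
\end{remark}

For kernels of monotone type, the passage from the quantile to the linear part needs no mixing at all.

\begin{assumption}\label{as:pair}
$h$ is of monotone type, and $\sum_{k\ge1}c_k<\infty$, where
\[
 c_k=\sup_{x,y}\big|P(X_0\le x,X_k\le y)-F(x)F(y)\big| .
\]
\end{assumption}

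\begin{theorem}\label{th:2}
Under Assumptions \ref{as:smooth} and \ref{as:pair},
\[
 \sqrt n\,(t_n-t_0)=-\frac{m}{u\sqrt n}S_n(t_0)+o_P(1).
\]
Moreover, $\UU_n$ converges in distribution in $D[0,1]$ if and only if the process $\big(-mu^{-1}n^{-1/2}S_{[ns]}(t_0)\big)_{0\le s\le1}$ does. In that case \eqref{eq:bahadur} holds and the limits agree.
\end{theorem}

Assumption~\ref{as:pair} involves only pairs of observations, although the statistic has order $m$. This is possible because of a deterministic bound on the nonlinear part (Lemma~\ref{le:det}). Treating such functionals through the empirical distribution function is in the spirit of \cite{Du,BZ}, but we need no weak convergence of the empirical process.

To studentize, we use the estimator of \cite{VW}, written for order $m$. Let
\[
 \hat H(x,t)=\frac1{n^{m-1}}\sum_{i_2,\ldots,i_m=1}^nh(x,X_{i_2},\ldots,X_{i_m},t),\qquad
 \hat\xi_i=\hat H(X_i,t_n)-\frac1n\sum_{j=1}^n\hat H(X_j,t_n),
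\]
\[
 \hat u_n=\frac1{d_n}\int K\Big(\frac{t-t_n}{d_n}\Big)dU_n(t),\qquad
 \hat\sigma_{p,n}^2=\frac{m^2}{\hat u_n^2}\,\frac1n\sum_{i,j=1}^nw\Big(\frac{i-j}{b_n}\Big)\hat\xi_i\hat\xi_j .
\]

\begin{assumption}\label{as:est}
$K$ is continuous, of bounded variation and compactly supported, and $\int K=1$. The function $w$ is even, bounded and continuous at $0$, with $w(0)=1$, and $|w|$ has a non-increasing integrable majorant on $[0,\infty)$. The bandwidths satisfy $d_n\to0$, $\liminf nd_n^2>0$, $b_n\to\infty$ and $b_n=o(\sqrt n)$.
\end{assumption}

In \cite{VW}, the bandwidth must satisfy $nd_n^{8/3}\to\infty$, and there are further conditions on $g$ and on the Fourier transform of $w$.

\begin{theorem}\label{th:3}
Under Assumptions \ref{as:smooth}, \ref{as:dep} and \ref{as:est}, $\hat\sigma_{p,n}^2\to\sigma_p^2$ in probability.
\end{theorem}

Slutsky's lemma and the continuous mapping theorem give the following consequence.

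\begin{corollary}\label{co:stud}
If in addition $\tau>0$, then $\UU_n/\hat\sigma_{p,n}\cid W$ in $D[0,1]$, and
\[
 \max_{m\le k\le n}\frac{k}{\sqrt n\,\hat\sigma_{p,n}}|t_k-t_n|\cid\sup_{0\le s\le1}|W(s)-sW(1)| .
\]
\end{corollary}

\section{Robust detection of changes in location and scale}\label{sec:hl}

Tests based on the Hodges--Lehmann estimator and on quantiles of pairwise distances are proposed in \cite{VW} and \cite{GVW}. Both kernels are convex. If $F$ has a square-integrable density $f$, then $(Y_1+Y_2)/2$ has the continuous density $2(f*f)(2t)$, and $|Y_1-Y_2|$ has the density $2\int f(x)f(x+t)\,dx$, which is continuous on $(0,\infty)$. Corollary~\ref{co:stud} therefore takes the following form.

\begin{corollary}
Let $g(x,y)=(x+y)/2$ or $g(x,y)=|x-y|$. Suppose that $F$ has a square-integrable density and that the above density of $g(Y_1,Y_2)$ is positive at $t_0$. If $(X_i)$ is strongly mixing with $\sum\alpha_k<\infty$, if $\tau>0$, and if Assumption~\ref{as:est} holds, then both conclusions of Corollary~\ref{co:stud} hold.
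\end{corollary}

For the Hodges--Lehmann estimator and a symmetric $f$, positivity is automatic, since $u=2\int f^2$. The density may be unbounded, and no moments are needed.

Theorem~\ref{th:2} also covers processes that need not be mixing.

\begin{corollary}\label{co:nonmix}
Let $h$ be of monotone type and let Assumption~\ref{as:smooth} hold. Then \eqref{eq:bahadur} holds and $\UU_n\cid\sigma_pW$ in each of the following cases.
\begin{enumerate}[(a)]
\item $(X_i)$ is ergodic and $\sum_{k\ge1}\sup_xE|P(X_k\le x\mid X_i,\,i\le0)-F(x)|<\infty$.
\item $X_i$ is a fixed Borel function of the $i$th term of a stationary Gaussian sequence with absolutely summable autocorrelations.
\item $X_i=\sum_{j\ge0}\psi_j\varepsilon_{i-j}$ with $\psi_0=1$ and $\sum|\psi_j|<\infty$, where the $\varepsilon_i$ are i.i.d., centered and square-integrable with a bounded density.
\end{enumerate}
\end{corollary}

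Related results are known for particular statistics. Under a condition of type (a), Dedecker and Sauli\`ere \cite{DS} treat the Mann--Whitney statistic of two independent samples. The central limit theorem for $Q_n$ for Gaussian sequences is in \cite{LL}, and ordinary quantiles of linear processes are studied in \cite{Wu}.

\section{Sharpness of the conditions}\label{sec:sharp}

First, Assumption~\ref{as:smooth} is necessary. The argument is the one Smirnov \cite{Sm} gave for independent order statistics.

\begin{proposition}\label{pr:nec}
Let Assumption~\ref{as:dep} hold, let $U$ be continuous at $t_0$, and let $\tau>0$. If $\sqrt n(t_n-t_0)\cid N(0,\sigma^2)$ with $\sigma>0$, then Assumption~\ref{as:smooth} holds with $u=m\tau/\sigma$.
\end{proposition}

Second, no monotone non-summable rate is enough for $\alpha_l$, $\beta_l$ or $a_l$. For partial sums, the optimality of the mixing condition is shown in \cite{DMR}.

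\begin{proposition}\label{pr:rate}
Let $(\lambda_k)$ be non-increasing and positive with $\sum\lambda_k=\infty$. There is a stationary sequence $(X_i)$ with standard normal marginals such that
\begin{enumerate}[(i)]
\item its own absolute regularity coefficients satisfy $\beta_k\le\lambda_k$;
\item it is a functional of an i.i.d.\ sequence $(Z_i)$ with $P(X_0\ne X_{0,l})\le\lambda_l$;
\item for the Hodges--Lehmann estimator, $\sqrt n(t_n-t_0)$ is not tight.
\end{enumerate}
\end{proposition}

Third, one might hope to merge the three cases of Assumption~\ref{as:dep} by writing $\alpha_l$ for $\beta_l$ in (A). This is impossible.

\begin{proposition}\label{pr:alpha}
Let $(\lambda_k)$ be any non-increasing positive sequence. There are a stationary sequence $(X_i)$ with $\alpha_k\le\lambda_k$ and a bounded marginal density, and a symmetric Lipschitz function $g:\R^2\to\R$, with the following properties. For $h=\ind{g\le t}$ and $p=1/2$, we have $\omega(\epsilon)=O(\epsilon)$, the derivative $U'$ is Lipschitz and positive near $t_0$, and $\sqrt n(t_n-t_0)\to\infty$ in probability along a subsequence.
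\end{proposition}

\section{Summary and discussion}

The $U$-quantile process obeys the invariance principle under summable coefficients and differentiability at one point, and neither requirement can be relaxed. For the usual kernels, strong mixing is enough. For arbitrary kernels, absolute regularity is enough and strong mixing is not. Proposition~\ref{pr:lin} and Lemma~\ref{le:linear} below also give the invariance principle for bounded $U$-statistics of any order under Assumption~\ref{as:dep}. For bounded kernels, this weakens the rate conditions of \cite{G24,G26} and provides versions for strong mixing.

The theorems give no rate in \eqref{eq:bahadur}, whereas \cite{W11,VW} obtain almost sure rates under their stronger assumptions. Proposition~\ref{pr:alpha} shows that the moment condition in (C) cannot be dropped, but we do not know the smallest admissible moment. The consistency of $\hat\sigma_{p,n}^2$ is proved under Assumption~\ref{as:dep} only, not under Assumption~\ref{as:pair}.

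\appendix

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}

Constants $C$ may change from line to line. They never depend on sample sizes or on $t\in\T$. We use the following known facts.
\begin{enumerate}[(F1)]
\item If $\zeta$ is bounded and $\mathcal B_l$-measurable, then $E|E(\zeta\mid\mathcal A)-E\zeta|\le4\alpha_l\|\zeta\|_\infty$ \cite{Br}.
\item Suppose each of the random vectors $\zeta_1,\zeta_2,\ldots$ has absolute regularity coefficient at most $\beta$ with the collection of its predecessors. Then, on an enlarged space, there are independent $\zeta_b^*$ with the same laws as the $\zeta_b$ and $P(\zeta_b\ne\zeta_b^*)\le\beta$ \cite{Be}.
\item Let $(\zeta_i)$ be stationary, centered, bounded and strongly mixing with summable coefficients. Then $E\max_{k\le n}(\sum_{i\le k}\zeta_i)^2\le Cn\|\zeta_0\|_\infty^2$, where $C$ depends only on the sum of the coefficients \cite[Theorem 3.1]{Rio}. Also, $n^{-1/2}\sum_{i\le ns}\zeta_i$ converges in distribution in $D[0,1]$ to a Brownian motion with variance $\sum_r\cov(\zeta_0,\zeta_r)$ \cite{DMR}.
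\item If $E(\sum_{a<i\le b}\zeta_i)^2\le(b-a)v$ for $0\le a<b\le2^d$, then $E\max_{k\le2^d}(\sum_{i\le k}\zeta_i)^2\le(d+1)^22^dv$ (Rademacher--Menshov; see \cite{Mo}).
\end{enumerate}
An approximation with window $l$ is also one with any larger window, so we may assume that $(a_l)$ is non-increasing. If $(\theta_l)$ is non-increasing and summable, then $l\theta_l\to0$. Taking $L=\lceil\delta\sqrt n\rceil$ with $\delta\to0$ slowly, we find integers $L=L_n\to\infty$ with
\begin{equation}\label{eq:L}
 L+n\theta_L=o(\sqrt n).
\end{equation}
By (F1), $c_k\le C(\alpha_{[k/3]}+a_{[k/3]})$ for $k\ge3$ in case (B). So Assumption~\ref{as:dep}(B) implies Assumption~\ref{as:pair}.

The letter $N$ always denotes a power of $2$ with $N\ge2m$. Put
\[
 R_k(t)=k\big(U_k(t)-U(t)\big)-mS_k(t),\qquad R_N^*(t)=\max_{N/2<k\le N}|R_k(t)| .
\]

\begin{proposition}\label{pr:lin}
Under Assumption~\ref{as:dep} or Assumption~\ref{as:pair},
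\[
 \sup_{t\in\T}E\big(R_N^*(t)/\sqrt N\big)^{1/m}\to0\qquad(N\to\infty).
\]
\end{proposition}

We give three proofs, one for each setting. In each, $\kappa=h(\cdot,t)$ and $\kappa_1=h_1(\cdot,t)$ for a fixed $t\in\T$. For a probability measure $G$, let
\[
 \Rem_\kappa(G)=\int\kappa\,dG^{\otimes m}-\int\kappa\,dF^{\otimes m}-m\int\kappa_1\,dG .
\]
If $F_k$ is the empirical measure, then $|R_k(t)-k\Rem_\kappa(F_k)|\le m^2$, because at most a fraction $m^2/k$ of all $m$-tuples has a repeated index.

\begin{proof}[Proof under Assumption~\ref{as:dep}(A)]
Choose $L$ by \eqref{eq:L} with $n=N$ and $\theta_l=a_l+\beta_l$. A window of length $o(\sqrt n)$ is also used in \cite{Ts}. Write $X_i'=X_{i,L}$, and mark with a prime all quantities built from $(X_i')$ and its marginal distribution.

\emph{Step 1: passing to $X_i'$.} Let $O(x')=\sup\{|\kappa(x)-\kappa(x')|:\|x-x'\|_\infty\le\epsilon_L\}$, and let $(Y_j,Y_j')$ be independent copies of $(X_0,X_0')$. If $\|Y-Y'\|_\infty\le\epsilon_L$, the ball of radius $\epsilon_L$ around $Y'$ lies in the ball of radius $2\epsilon_L$ around $Y$. Hence $EO(Y')\le Ca_L$ and $E|\kappa(Y)-\kappa(Y')|\le Ca_L$. It follows that $|U(t)-U'(t)|\le Ca_L$ and $E|\kappa_1(X_0)-\kappa_1'(X_0')|\le Ca_L$.

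If the indices $i_1<\cdots<i_m$ are at least $3L$ apart, then (F2) gives $EO(X'_{i_1},\ldots,X'_{i_m})\le Ca_L+m\beta_L$. Therefore
\[
 E|\kappa(X_{i_1},\ldots,X_{i_m})-\kappa(X'_{i_1},\ldots,X'_{i_m})|\le C\theta_L .
\]
There are at most $CLN^{m-1}$ other tuples. Summing absolute values over all tuples, we get $E\max_{N/2<k\le N}|R_k-R_k'|\le C(L+N\theta_L)$.

\emph{Step 2: the degenerate terms.} By the Hoeffding decomposition,
\[
 R_k'=\sum_{r=2}^m\binom mrk\binom kr^{-1}\Sigma_{r,k},\qquad \Sigma_{r,k}=\sum_{i_1<\cdots<i_r\le k}\kappa_r'(X'_{i_1},\ldots,X'_{i_r}),
\]
where $\kappa_r'$ is bounded and integrates to zero in each variable. It suffices to show
\begin{equation}\label{eq:deg}
 E\max_{k\le N}|\Sigma_{r,k}|\le CN^{r-1}(L+N\beta_L).
\end{equation}
Discard the $O(LN^{r-1})$ tuples that have two indices at distance at most $3rL$. Cut $\{1,\ldots,N\}$ into blocks of length $3L$ and color them cyclically with $r+1$ colors. Each remaining tuple avoids some color, and we assign it to the first such color.

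Fix a color and delete its blocks. What is left consists of runs of length at most $3rL$, more than $3L$ apart. The indices of a tuple assigned to this color lie in $r$ different runs. By (F2), the vectors of the $X_i'$ over the runs can be replaced by independent copies at an expected cost of $CN^r\beta_L$.

After this replacement, the sum over the assigned tuples within the first $b$ runs is a martingale in $b$. Two of its terms are orthogonal unless they use the same runs, so its second moment is at most $C(NL)^r$. At most $CLN^{r-1}$ tuples have their last index in a given run. Since $(NL)^{r/2}\le LN^{r-1}$, Doob's inequality yields \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof under Assumption~\ref{as:dep}(C)]
As $xP(|X_0|>x)\to0$, there is $\delta=\delta_N\to0$ with $P(|X_0|>\delta\sqrt N)=o(N^{-1/2})$. Divide $[-\delta\sqrt N,\delta\sqrt N]$ into intervals of length at most $\sqrt{\delta/N}$, and take the complement as one more cell. This can be done with $J=o(N)$ cells. Let $\kappa^+$ and $\kappa^-$ be the supremum and infimum of $\kappa$ on products of cells. Then $E(\kappa^+-\kappa^-)(Y)=o(N^{-1/2})$. From $\kappa^-\le\kappa\le\kappa^+$ we obtain
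\[
 |\Rem_\kappa(F_k)|\le\max_\pm|\Rem_{\kappa^\pm}(F_k)|+m\int(\kappa^+-\kappa^-)\,d(F_k\otimes F^{\otimes(m-1)}).
\]
After multiplication by $k$, the last term is non-decreasing in $k$ and has expectation $o(\sqrt N)$ at $k=N$.

Let $\nu_k=k(F_k-F)$. Expanding $F_k^{\otimes m}$ gives
\[
 k\Rem_{\kappa^\pm}(F_k)=\sum_{r=2}^m\binom mrk^{1-r}\sum_{I_1,\ldots,I_{r-1}}\nu_k(I_1)\cdots\nu_k(I_{r-1})\,\nu_k(f_{I_1,\ldots,I_{r-1}}).
\]
Here the $I_j$ run over the cells, and the $f_{I_1,\ldots,I_{r-1}}$ are non-random functions with values in $[0,1]$. By the Cauchy--Schwarz inequality, the inner sum is at most $M^{r-1}M_r$ in absolute value, where
\[
 M^2=\max_{k\le N}\sum_I\nu_k(I)^2,\qquad M_r^2=\sum_{I_1,\ldots,I_{r-1}}\max_{k\le N}\nu_k(f_{I_1,\ldots,I_{r-1}})^2 .
\]
By (F3), $EM_r^2\le CNJ^{r-1}$. For $M$ we use Rio's device of independent random signs $\varepsilon_I$ \cite{Rio}. We have $M^2\le E_\varepsilon\max_k\nu_k(\sum_I\varepsilon_I\mathbf 1_I)^2$, so $EM^2\le CN$ by (F3). H\"older's inequality now gives
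\[
 E\big(N^{1/2-r}M^{r-1}M_r\big)^{2/r}\le C(J/N)^{(r-1)/r}\to0 .
\]
Since $1/m\le2/r$, the claim follows.
\end{proof}

The third proof rests on a deterministic inequality. Let $F$ be the uniform distribution on $(0,1)$. For a probability measure $G$ on $(0,1)$, let $D(s)=G((0,s])-s$ for $s\in[0,1]$. With $\eta_j=2^{-j}$, define the Lipschitz envelopes
\[
 D_j^+(s)=\sup_{s'}\big(D(s')-\eta_j|s-s'|\big),\qquad D_j^-(s)=\inf_{s'}\big(D(s')+\eta_j|s-s'|\big),
\]
and their gap $e_j=D_j^+-D_j^-$.

\begin{lemma}\label{le:det}
Let the symmetric Borel function $\kappa:(0,1)^m\to[0,1]$ be dominated by separately monotone $\phi_1,\ldots,\phi_q$. There is a measure $\Lambda$ on $[0,1]$ of mass at most $2+qm$ such that, for every $G$,
\[
 |\Rem_\kappa(G)|\le C(m,q)\sum_{j\ge0}2^{-j}\int e_j\,d\Lambda .
\]
\end{lemma}

\begin{proof}
For a bounded monotone $f$ on $(0,1)$, let $|df|$ be its Stieltjes measure, taken positive. For a Lipschitz function $e$,
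\begin{equation}\label{eq:parts}
 \int e\,|df|=\pm\Big(e(1)f(1-)-e(0)f(0+)-\int_0^1e'f\,dx\Big).
\end{equation}
The sign depends only on the direction of monotonicity. So the left side commutes with averaging over functions $f$ of the same direction.

Let $f$ be dominated by monotone $f_1,\ldots,f_q$, and let the distribution functions of $\mu$ and $\mu'$ differ by at most $e$. Then
\begin{equation}\label{eq:basic}
 \Big|\int f\,d(\mu-\mu')\Big|\le\sum_l\int e\,|df_l| .
\end{equation}
For a non-decreasing $f$ dominated by itself, this follows by integrating over the level sets $\{f>y\}$, which are open or closed half-lines. In general, take the $f_l$ non-decreasing and write $f$ as the difference of the non-decreasing functions $(\sum f_l\pm f)/2$.

For a product $\pi$ of $m-1$ probability measures, let $\phi_l^{i,\pi}$ be the monotone function obtained by integrating $\phi_l$ against $\pi$ in all variables except the $i$th. Define $\kappa^{i,\pi}$ in the same way. It is dominated by the $\phi_l^{i,\pi}$. Put
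\[
 \Lambda=\delta_0+\delta_1+\sum_{l,i}\big|d\phi_l^{i,F^{\otimes(m-1)}}\big| .
\]

Let $\tilde D_j(s)=\min\{D_j^+(s),\eta_js,\eta_j(1-s)\}$. This function is $\eta_j$-Lipschitz and vanishes at $0$ and $1$. Since $D(0)=D(1)=0$, it lies between $D_j^-$ and $D_j^+$. So $s+\tilde D_j(s)$ is the distribution function of a probability measure $G_j$ with density in $[1-\eta_j,1+\eta_j]$. The envelopes enclose $D$ and widen as $j$ grows. Hence
\[
 |D-\tilde D_0|\le e_0,\qquad|\tilde D_j-\tilde D_{j+1}|\le e_{j+1}.
\]

\emph{From $G$ to $G_0$.} Let $A_r$ be the maximum of $\int e_0|d\phi_l^{i,\pi}|$ over $l$, $i$ and all $\pi$ whose factors lie in $\{F,G_0,G\}$, with at most $r$ of them equal to $G$. The density of $G_0$ is at most $2$, so $A_0\le2^m\int e_0\,d\Lambda$.

Let $\pi$ have $r$ factors $G$, and let $\pi'$ arise by changing one of them, say for the variable $i'$, to $G_0$. Apply \eqref{eq:basic} in the variable $i'$ with the $i$th variable fixed, and then integrate the $i$th variable against $F$. This gives
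\[
 \int_0^1|\phi_l^{i,\pi}-\phi_l^{i,\pi'}|\,dx\le A_{r-1}.
\]
As $e_0$ is $2$-Lipschitz, \eqref{eq:parts} yields $A_r\le A_{r-1}+e_0(0)+e_0(1)+2A_{r-1}$. By induction, $A_{m-1}\le C\int e_0\,d\Lambda$. Changing $G$ to $G_0$ one variable at a time and using \eqref{eq:basic}, we obtain
\[
 |\Rem_\kappa(G)-\Rem_\kappa(G_0)|\le2mqA_{m-1}\le C\int e_0\,d\Lambda .
\]

\emph{From $G_j$ to $G_{j+1}$.} With $\pi_i=G_j^{\otimes(i-1)}\otimes G_{j+1}^{\otimes(m-i)}$, telescoping gives
\[
 \Rem_\kappa(G_j)-\Rem_\kappa(G_{j+1})=\sum_{i=1}^m\iint\kappa\;d(G_j-G_{j+1})(x_i)\;d\big(\pi_i-F^{\otimes(m-1)}\big).
\]
The signed measure $\pi_i-F^{\otimes(m-1)}$ has a density bounded by $2^m\eta_j$. Applying \eqref{eq:basic} to the inner integral bounds the right side by $C\eta_j\int e_{j+1}\,d\Lambda$. Finally, $\Rem_\kappa(G_j)\to0$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lin} under Assumption~\ref{as:pair}]
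With independent uniform variables $\zeta_i$, put $X_i^\circ=F(X_i-)+\zeta_i(F(X_i)-F(X_i-))$. These variables are uniform, and $X_i=F^{-1}(X_i^\circ)$ almost surely. Given the data, $P(X_i^\circ\le s)$ is a fixed convex combination of $\ind{X_i<x}$ and $\ind{X_i\le x}$ for $x=F^{-1}(s)$. So the coefficients $c_k$ do not increase. Composition with $F^{-1}$ preserves domination and separate monotonicity. We may therefore assume that $F$ is uniform.

Let $e_{j,k}$ be the gap $e_j$ for $G=F_k$. We show that
\[
 \rho_{j,N}=N^{-1/2}\sup_sE\max_{N/2<k\le N}k\,e_{j,k}(s)
\]
is at most $C(j+1)2^{j/2}$ and tends to $0$ for fixed $j$. Lemma~\ref{le:det} and dominated convergence then give $\sup_tER_N^*(t)=o(\sqrt N)$.

Fix $s$ and $\eta=\eta_j$. We have $e_j(s)\le2\sup_{s'}(|D(s')-D(s)|-\eta|s'-s|)$. We treat $s'\geq s$, as the other side is the same. Let $I_y=(s,s+y]\cap(0,1)$ and $\nu_k=k(F_k-F)$. We must bound
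\[
 \Xi=\max_{N/2<k\le N}\ \sup_{y\ge0}\big(|\nu_k(I_y)|-\eta ky\big).
\]
The variance of a sum of $n$ consecutive indicators $\ind{X_i\in I_y}$ is at most $nv(y)$, where $v(y)=\min(y,1)+2\sum_k\min(y,4c_k)$. This function is non-decreasing and bounded, and $v(0+)=0$.

Let $J=16/\eta$. Let $M(y)$ be the maximum of $|\nu_k(I_{y'})|$ over multiples $k\le N$ of $\max(1,N/J)$ and multiples $y'\le y$ of $y/J$. By (F4),
\[
 EM(y)^2\le\Gamma^2Nv(y),\qquad\Gamma=\sqrt J\,(1+\log_2J)\le C(j+1)2^{j/2}.
\]
The count $kF_k(I_{y'})$ is non-decreasing in $k$ and in $y'$. Hence, for all $k\le N$ and $y'\le y$,
\[
 |\nu_k(I_{y'})|\le M(y)+2Ny/J=M(y)+\eta Ny/8 .
\]
If moreover $k>N/2$ and $y'>y/2$, then
\[
 |\nu_k(I_{y'})|-\eta ky'\le M(y)-\frac{\eta Ny}8\le\frac{2M(y)^2}{\eta Ny}.
\]
Let $\epsilon>0$ and $y_0=\epsilon\Gamma/(\eta\sqrt N)$. Use the first bound for $y=y_0$ and the second for $y=2^by_0$, $b\ge1$. This gives
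\[
 E\,\Xi\le\Gamma\sqrt N\Big(\sqrt{v(y_0)}+\frac\epsilon8+\frac2\epsilon\sum_{b\ge1}2^{-b}v(2^by_0)\Big).
\]
The choice $\epsilon=1$ gives the uniform bound. Letting $N\to\infty$ and then $\epsilon\to0$ gives $\rho_{j,N}\to0$.
\end{proof}

We turn to the linear part.

\begin{lemma}\label{le:linear}
\begin{enumerate}[(i)]
\item Under Assumption~\ref{as:dep}, there is a non-increasing summable sequence $(\theta_l)$ with the following property. Let $\Pi$ and $\Pi'$ be products of at most three variables $h_1(X_i,t)$ with $t\in\T$, and let all indices in $\Pi'$ exceed those in $\Pi$ by at least $k$. Then $|\cov(\Pi,\Pi')|\le C\theta_{[k/3]}$.
\item Under Assumption~\ref{as:dep} or \ref{as:pair}, there is a bounded function $v$ with $v(y)\to v(0)=0$ as $y\to0$ such that, for $t\in\T$,
\[
 \var S_n(t)\le Cn,\qquad\var\big(S_n(t)-S_n(t_0)\big)\le n\,v(|U(t)-U(t_0)|).
\]
\item Under Assumption~\ref{as:dep}, $n^{-1/2}S_{[n\cdot]}(t_0)\cid\tau W$ in $D[0,1]$.
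\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ is of monotone type, $h_1(\cdot,t)$ has total variation at most $q$. Decomposing into level sets, we get
\begin{equation}\label{eq:mix}
 h_1(x,t)=\text{const}+\int\ind{x\in I}\,\mu_t(dI),\qquad\|\mu_t\|\le q,
\end{equation}
for a signed measure $\mu_t$ on open and closed half-lines $I$.

(i) Let $\xi_i=h_1(X_i,t)$ and $\xi_i^{(l)}=E(\xi_i\mid Z_{i-l},\ldots,Z_{i+l})$. We have $E|\xi_0-h_1(X_{0,l},t)|\le Ca_l$, by the definition of $\omega$ in case (A) and by \eqref{eq:mix} in case (B). In case (C), $\xi_0^{(l)}=\xi_0$. So there is a non-increasing summable sequence with $\theta_0\ge1$ and $\alpha_l+E|\xi_0-\xi_0^{(l)}|\le\theta_l$. Replace each factor $\xi_i$ by $\xi_i^{([k/3])}$ and use (F1).

(ii) By (i) or \eqref{eq:mix}, the autocovariances of $h_1(X_i,t)$ and of $h_1(X_i,t)-h_1(X_i,t_0)$ are bounded by a summable sequence $\gamma_k$ that does not depend on $t$. Up to a constant shift, the latter variable has one sign, modulus at most $1$ and mean $U(t)-U(t_0)$. So its variance is at most $|U(t)-U(t_0)|$. Take $v(y)=2\sum_{k\ge0}\min(y,\gamma_k)$.

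(iii) Let $t=t_0$. For fixed $l$, (F3) applies to $(\xi_i^{(l)})$, and the limiting variances converge to $\tau^2$ by dominated convergence. By \cite[Theorem 3.2]{Bi}, it remains to show
\begin{equation}\label{eq:tail}
 \lim_{l\to\infty}\limsup_{n\to\infty}n^{-1/2}E\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-\xi_i^{(l)})\Big|=0 .
\end{equation}
Choose $L\ge l$ by \eqref{eq:L}. Replacing $\xi_i$ by $\xi_i^{(L)}$ costs $n\theta_L$. As in (i), the autocovariances of $\xi_i^{(L)}-\xi_i^{(l)}$ are at most $C\min(\theta_l,\theta_{[k/3]})$. Let $\Sigma_b$ be the sum of these variables over $3L(b-1)<i\le3Lb$. Then $E\Sigma_b^2\le CLv_l$, where $v_l=\sum_k\min(\theta_l,\theta_{[k/3]})\to0$.

Let $\mathcal G_b=\sigma(Z_i:i\le3Lb+L)$. By (F1), $E|E(\Sigma_b\mid\mathcal G_{b-2})|\le CL\theta_L$. The variables $\Sigma_b-E(\Sigma_b\mid\mathcal G_{b-2})$ are martingale differences along even $b$ and along odd $b$. Doob's inequality bounds the expectation in \eqref{eq:tail} by $C(\sqrt{nv_l}+L+n\theta_L)$, which proves \eqref{eq:tail}.
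\end{proof}

The next lemma replaces the almost sure Bahadur representation used in \cite{VW}. As in \cite{Gh}, monotonicity takes the place of higher moment bounds.

\begin{lemma}\label{le:local}
Let Assumption~\ref{as:smooth} and one of Assumptions \ref{as:dep} and \ref{as:pair} hold. For each $\eta\in(0,1)$ there is a $y_0>0$ such that, with probability tending to one,
\[
 \big|k\big(U_k(t_0+y)-p\big)-mS_k(t_0)-kuy\big|\le(8+2u)\,\eta\,\big(k|y|+\sqrt n\big)
\]
for all $|y|\le y_0$ and all $k$ with $\sqrt n/y_0\le k\le n$.
\end{lemma}

\begin{proof}
Note that $U(t_0)=p$. Put $T_k(y)=S_k(t_0+y)-S_k(t_0)$ and
\[
 \Delta_k(y)=k\big(U_k(t_0+y)-p\big)-mS_k(t_0)=k\big(U(t_0+y)-p\big)+R_k(t_0+y)+mT_k(y).
\]
The sequence $T_k(y)+k(U(t_0+y)-p)$ is monotone in $k$. So, for a power of two $J\le N$,
\[
 \max_{k\le N}|T_k(y)|\le\sum_{j=1}^J|T_{jN/J}(y)|+\frac NJ|U(t_0+y)-p| .
\]
Choose $y_0$ and $J$ such that, for $|y|\le2y_0$, we have $t_0+y\in\T$ and
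\[
 |U(t_0+y)-p-uy|+\frac mJ|U(t_0+y)-p|\le\eta|y| .
\]
For such $y$,
\[
 \max_{N/2<k\le N}|\Delta_k(y)-kuy|\le\eta N|y|+\zeta_N(y),\qquad\zeta_N(y)=R_N^*(t_0+y)+m\sum_{j=1}^J|T_{jN/J}(y)| .
\]
By Proposition~\ref{pr:lin} and Lemma~\ref{le:linear}(ii), $\rho(N,y)=E(\zeta_N(y)/\sqrt N)^{1/m}$ is bounded and tends to $0$ as $N\to\infty$ and $y\to0$.

Let $N_0$ be the least power of two that is at least $n$. For each $N=2^{-i}N_0\ge\sqrt n/y_0$ with $i\ge0$, consider the grid of points $y=\pm\eta(1+\eta)^j\sqrt n/N$, $j\ge0$, in $[-2y_0,2y_0]$. At such a point, Markov's inequality gives
\[
 P\big(\zeta_N(y)>\eta N|y|\big)\le\big(\eta^{-2}2^{(1-i)/2}(1+\eta)^{-j}\big)^{1/m}\rho(N,y).
\]
The first factor is summable in $(i,j)$, and the second tends to $0$ for fixed $(i,j)$. So, with probability tending to one, $|\Delta_k(y)-kuy|\le2\eta N|y|$ for all these $N$, all grid points and all $k\in(N/2,N]$.

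Any $y\in[-y_0,y_0]$ lies between two neighboring grid points. Their moduli are at most $2|y|+\sqrt n/N$, and their distance is at most $\eta|y|+2\eta\sqrt n/N$. Since $\Delta_k$ is non-decreasing in $y$ and $k\le N<2k$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Let $t\in\T$. By Proposition~\ref{pr:lin} and the Borel--Cantelli lemma along powers of two, $R_k(t)/k\to0$ almost surely. By Lemma~\ref{le:linear}(ii) and the same lemma along squares, $S_k(t)/k\to0$ almost surely, since the summands are bounded. So $U_k(t)\to U(t)$, and Assumption~\ref{as:smooth} gives $t_k\to t_0$, both almost surely.

Put $A_k=k(t_k-t_0)$ and $B_k=-mS_k(t_0)/u$. Fix $\eta$, and take $y_0$ from Lemma~\ref{le:local}. Both $A_k$ and $B_k$ are $o(k)$ almost surely, so they are uniformly $o(\sqrt n)$ for $k\le\sqrt n/y_0$. For all larger $k\le n$ we have $|t_k-t_0|<y_0$, with probability tending to one. Now $U_k(t)<p$ for $t<t_k$ and $U_k(t)\ge p$ for $t>t_k$. Letting $t_0+y$ tend to $t_k$ from both sides in Lemma~\ref{le:local}, we obtain
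\[
 u|A_k-B_k|\le(8+2u)\eta(|A_k|+\sqrt n).
\]
As $\eta$ is arbitrary and $|A_k|\le|B_k|+|A_k-B_k|$,
\[
 \max_{k\le n}\frac{|A_k-B_k|}{\sqrt n+\min(|A_k|,|B_k|)}\to0\qquad\text{in probability.}
\]
Since $B_n=O_P(\sqrt n)$, the first claim of Theorem~\ref{th:2} follows. If either process in that theorem converges, its supremum norm is tight, and \eqref{eq:bahadur} follows. This proves Theorem~\ref{th:2}. The same argument and Lemma~\ref{le:linear}(iii) prove Theorem~\ref{th:1}.
\end{proof}

\section{Proof of Theorem \ref{th:3}}

We treat the density estimator, the estimated scores $\hat\xi_i$ and the weighted sum of autocovariances in turn. Lemma~\ref{le:local} with $k=n$ shows that, for each $\eta$ and with probability tending to one,
\begin{equation}\label{eq:locn}
 |U_n(t)-U_n(t_0)-u(t-t_0)|\le C\eta\big(|t-t_0|+n^{-1/2}\big)\qquad\text{for }|t-t_0|\le y_0 .
\end{equation}
Here $C$ does not depend on $\eta$. Also, $t_n-t_0$ and $U_n(t_0)-p$ are $O_P(n^{-1/2})$.

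\emph{Step 1.} Integration by parts gives
\[
 \hat u_n=-\frac1{d_n}\int\big(U_n(t_n+d_ny)-U_n(t_0)\big)\,dK(y).
\]
We have $\int dK=0$ and $-\int y\,dK(y)=1$. So \eqref{eq:locn} yields
\[
 |\hat u_n-u|\le C\eta\big(1+(|t_n-t_0|+n^{-1/2})/d_n\big).
\]
The bracket is $O_P(1)$, hence $\hat u_n\to u$ in probability.

\emph{Step 2.} Let $\xi_i=h_1(X_i,t_0)$ and $H(x)=h_1(x,t_0)+p$. We claim that
\begin{equation}\label{eq:scores}
 \frac1n\sum_{i=1}^n(\hat\xi_i-\xi_i)^2=O_P(n^{-1/2}).
\end{equation}
Let $V_n(t)=n^{-1}\sum_i\hat H(X_i,t)=U_n(t)+O(1/n)$. Then
\[
 \hat\xi_i-\xi_i=\big[\hat H(X_i,t_n)-\hat H(X_i,t_0)\big]-\big[V_n(t_n)-p\big]+\big[\hat H(X_i,t_0)-H(X_i)\big].
\]
The first bracket has the same sign for all $i$ and modulus at most $1$. Its mean square is thus at most $|V_n(t_n)-V_n(t_0)|$, which is $O_P(n^{-1/2})$ by \eqref{eq:locn}. The second bracket is $O_P(n^{-1/2})$ for the same reason.

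The mean square of the third bracket is the $V$-statistic of order $2m-1$ with kernel
\[
 \big(h(x,y,t_0)-H(x)\big)\big(h(x,y',t_0)-H(x)\big),\qquad x\in\R,\quad y,y'\in\R^{m-1}.
\]
Under the product measure, this kernel has conditional mean zero given any single variable. After symmetrization and an affine map into $[0,1]$, it satisfies Assumption~\ref{as:dep}, with $\omega$ or $q$ multiplied by a constant. Apply Proposition~\ref{pr:lin} to it, viewed as a kernel function that is constant in $t$. Its linear part vanishes, so the $V$-statistic is $o_P(n^{-1/2})$. This proves \eqref{eq:scores}.

\emph{Step 3.} Let $M$ be the $n\times n$ matrix with entries $w((i-j)/b_n)$. Since $\sum_r|w(r/b_n)|\le Cb_n$, its operator norm is at most $Cb_n$. The covariances of the $\xi_i$ are absolutely summable, so $E\|M\xi\|^2\le Cnb_n$ in the Euclidean norm. By \eqref{eq:scores},
\[
 \frac1n\big|\hat\xi^\top M\hat\xi-\xi^\top M\xi\big|\le\frac{Cb_n}n\|\hat\xi-\xi\|^2+\frac2n\|\hat\xi-\xi\|\,\|M\xi\|=O_P\Big(\frac{b_n}{\sqrt n}+\frac{\sqrt{b_n}}{n^{1/4}}\Big),
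\]
which tends to $0$. By dominated convergence, $n^{-1}E\xi^\top M\xi\to\tau^2$.

Finally, with $\gamma_r=E\xi_0\xi_r$,
\[
 \cov(\xi_i\xi_j,\xi_k\xi_l)=\gamma_{i-k}\gamma_{j-l}+\gamma_{i-l}\gamma_{j-k}+\operatorname{cum}(\xi_i,\xi_j,\xi_k,\xi_l).
\]
The first two terms contribute $O(b_n/n)$ to the variance of $n^{-1}\xi^\top M\xi$. The largest gap between consecutive ones among the four ordered indices is at least $|i-k|/3$. Splitting there and using Lemma~\ref{le:linear}(i), we bound the cumulant by $C\theta_{[|i-k|/9]}$. So the cumulants contribute $O(b_n^2/n)$, and the variance tends to $0$. \qed

\section{Proofs for Sections \ref{sec:hl} and \ref{sec:sharp}}

\begin{proof}[Proof of Corollary~\ref{co:nonmix}]
By Theorem~\ref{th:2}, it suffices to check that $\sum c_k<\infty$ and that $\xi_i=h_1(X_i,t_0)$ satisfies the invariance principle.

(a) The $k$th term of the series bounds $c_k$. By \eqref{eq:mix}, it also bounds $q^{-1}E|E(\xi_k\mid X_i,\,i\le0)|$. So $\sum_k\xi_0E(\xi_k\mid X_i,\,i\le0)$ converges in $L_1$. For ergodic sequences, this implies the invariance principle \cite{DR}.

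(b) The maximal correlation of a Gaussian pair is the modulus of its correlation, so $c_k$ is at most the absolute autocorrelation at lag $k$. By \cite{NN}, the invariance principle holds for every centered function in $L_r$, $r>2$, of a Gaussian sequence with absolutely summable autocorrelations.

(c) Let $\mathcal P=E(\cdot\mid\varepsilon_i,\,i\le0)-E(\cdot\mid\varepsilon_i,\,i\le-1)$. Integrating out $\varepsilon_k$ turns the indicator that $X_k$ lies in a half-line $I$ into a Lipschitz function of $X_k-\varepsilon_k$. Hence $\|\mathcal P\ind{X_k\in I}\|_2\le C|\psi_k|$ for $k\ge0$, uniformly in $I$. By orthogonality of martingale differences, $c_k\le C\sum_j|\psi_j\psi_{j+k}|$, which is summable. By \eqref{eq:mix}, $\sum_k\|\mathcal P\xi_k\|_2<\infty$. This is Hannan's condition, which implies the invariance principle \cite{Ha,DMV}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nec}]
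Fix $x$ and let $t=t_0+x/\sqrt n$. Proposition~\ref{pr:lin} and Lemma~\ref{le:linear} do not use Assumption~\ref{as:smooth}. They give $\sqrt n(U_n(t)-U(t))\cid N(0,m^2\tau^2)$. With $\Phi$ the standard normal distribution function, this yields
\[
 P(U_n(t)\ge p)=\Phi\big(\sqrt n(U(t)-p)/(m\tau)\big)+o(1).
\]
The limit law of $\sqrt n(t_n-t_0)$ is continuous, so $P(t_n=0)\to0$. Outside this event, $\{t_n<t\}\subset\{U_n(t)\ge p\}\subset\{t_n\le t\}$. So the left side tends to $\Phi(x/\sigma)$, and $\sqrt n(U(t_0+x/\sqrt n)-p)\to xm\tau/\sigma$. Take $x=\pm1$ and use the monotonicity of $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rate}]
Let $\mu_k=\min(\lambda_k,1/k)/2$. By Cauchy condensation, $\sum\mu_k=\infty$. Let $R$ take the value $r\ge1$ with probability $(\mu_r-\mu_{r+1})/r$, and the value $0$ otherwise. Then $ER^2=\sum\mu_k=\infty$, and for $k\ge1$
\[
 \sum_{j\ge k}P(R\ge j)=E(R-k+1)_+\le\mu_k .
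\]
Let $Z_j=(R_j,\gamma_j)$ be i.i.d., with $R_j$ distributed as $R$ and $\gamma_j$ an independent standard normal variable. Put
\[
 J_i=\min\{j\le i:\ j+R_j\ge i\},\qquad X_i=\gamma_{J_i}.
\]
Then $P(J_0\le-k)\le\mu_k$. Restricting the minimum to $j\ge i-l$ defines $X_{i,l}$ and proves (ii). Replacing $(Z_j)_{j\le0}$ by an independent copy changes $(X_i)_{i\ge k}$ with probability at most $2\mu_k$, which proves (i).

Let $w_j$ be the fraction of indices $i\le n$ with $J_i=j$, and let $s_n^2=\sum w_j^2$. Since $P(J_0=J_k)\le\mu_k\to0$, we have $Es_n^2\to0$. On the other hand, for $k\ge1$,
\[
 P(J_0=J_k)\ge\sum_{j\le0}P(J_j=j,\ j+R_j\ge k)\ge\frac12\sum_{j\ge k}P(R\ge j).
\]
The right side is not summable in $k$, because $ER^2=\infty$. By the ergodic theorem, $ns_n^2\to\infty$ almost surely.

Here $t_0=0$, and $h_1(y,t)=\Phi(2t-y)-U(t)$ is Lipschitz in $t$, uniformly in $y$. Given $(R_j)$, the statistic $U_n(t)$ is, up to $O(1/n)$, a $V$-statistic of the independent $\gamma_j$ with weights $w_j$. Its degenerate part has conditional second moment at most $Cs_n^4$. So, for each fixed $x$,
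\[
 U_n(x/\sqrt n)-\tfrac12=2\Sigma+o_P(s_n),\qquad\Sigma=\sum_jw_j\big(\tfrac12-\Phi(\gamma_j)\big).
\]
Conditionally, $\Sigma$ is symmetric, with variance $s_n^2/12$ and kurtosis at most $3$. The Paley--Zygmund inequality gives $P(\Sigma\le-s_n/5)\ge1/24$. Hence $\liminf_nP(\sqrt n\,t_n\ge x)\ge1/24$ for every $x$, which is (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:alpha}]
We use many weakly correlated coordinates, a familiar way to separate strong mixing from absolute regularity; see \cite{Br}. For $l\ge1$, let
\[
 T_0=1,\quad T_l=64^lT_{l-1},\quad\delta_l=\frac{\min(\lambda_{T_l},1)}{4T_l},\quad\eta_l=\frac2\pi\arcsin\delta_l,\quad D_l=\lceil2^{l+2}/\eta_l^2\rceil .
\]
For each $l$, take $D_l$ stationary centered Gaussian sequences with variance $1$, covariance $\delta_l$ at lags $1,\ldots,T_l$, and covariance $0$ beyond. They exist because the covariance matrix differs from the identity by at most $2\delta_lT_l\le1/2$ in operator norm. Let $\varsigma_i^l\in\{\pm1\}^{D_l}$ be the vector of their signs at time $i$. Let the $M_i$ be i.i.d.\ with $P(M_i=l)=2^{-l}$, and let the $\zeta_i$ be i.i.d.\ uniform on $[0,1]$. All these sequences are independent. Identify the countably many labels $(l,\varsigma)$ with distinct even integers, and put
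\[
 A_i=(M_i,\varsigma_i^{M_i}),\qquad X_i=A_i+\zeta_i .
\]

\emph{Mixing rate.} Consider one Gaussian sequence of level $l$. The correlation between linear combinations of its terms up to time $0$ and from time $k$ on is at most $4\delta_lT_l\le\lambda_k$ if $k\le T_l$, and zero otherwise. By independence and the Cauchy--Schwarz inequality, the bound $\lambda_k$ holds for the whole Gaussian family. The $M_i$ and $\zeta_i$ may be taken as functions of further Gaussian white noises. For Gaussian families, the maximal correlation equals the maximal linear correlation \cite{KR}. Hence $\alpha_k\le\lambda_k$.

\emph{The kernel.} Let $\chi(a,a')=1$ if $a=(l,\varsigma)$ and $a'=(l,\varsigma')$ with $\langle\varsigma,\varsigma'\rangle>\eta_lD_l/2$, and let $\chi=0$ otherwise. By Chebyshev's inequality, two independent sign vectors of level $l$ pass this test with probability at most $2^{-l}$. Two at a lag between $1$ and $T_l$ have $E\langle\varsigma,\varsigma'\rangle=\eta_lD_l$, so they fail it with probability at most $2^{-l}$. Define
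\[
 g(a+y,a'+y')=\frac{y+y'}2+\chi(a,a'),\qquad y,y'\in[0,1].
\]
This function is Lipschitz on its domain, so it has a symmetric Lipschitz extension to $\R^2$. Since $g(Y_1,Y_2)$ has a bounded density, $\omega(\epsilon)=O(\epsilon)$.

Let $\Theta$ be the distribution function of $(\zeta_1+\zeta_2)/2$, and let $\bar\chi\le\sum8^{-l}=1/7$ be the mean of $\chi$ for independent labels. On $[0,1]$ we have $U=(1-\bar\chi)\Theta$. So $t_0\in[1/2,1)$, and $U$ has the stated smoothness.

\emph{Divergence.} Let $n=T_l$ and $t=t_0+4^{-l}/8$, with $l$ large. Let $\tilde U_n(t)$ be defined like $U_n(t)$, with $\chi(A_i,A_j)$ replaced by
\[
 \chi(A_i,A_j)\ind{M_i<l}+\ind{M_i=M_j=l}.
\]
Then $U_n(t)-\tilde U_n(t)$ is at most the fraction of pairs with $M_i=M_j=l$ that fail the test. This fraction has mean at most $8^{-l}$.

The statistic $\tilde U_n(t)$ is a bounded $U$-statistic of a $T_{l-1}$-dependent sequence. Its bias and variance are therefore $O(T_{l-1}/n)=O(64^{-l})$. For independent arguments, the modified $\chi$ has mean at least $\bar\chi+4^{-l}-\sum_{j\ge l}8^{-j}$. Using $U'\le2$ and $\Theta(t)\ge1/2$, we obtain
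\[
 U_n(t)\le U(t)-4^{-l}\Theta(t)+O_P(8^{-l})\le\tfrac12-\tfrac14\,4^{-l}+O_P(8^{-l}).
\]
So $t_n\ge t$ with probability tending to one. Since $\sqrt n\ge8^l$, this gives $\sqrt n(t_n-t_0)\ge2^l/8$.
\end{proof}

\end{document}
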